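\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Radial kernels for independence tests of several variables by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guella's characterization of the continuous radial kernels in $n$ variables that are positive definite independent of order $k$ on all Euclidean spaces, including the integral representation and its uniqueness. Explicit product measures determine the signs of the mixed finite differences of the function, and one polynomial identity rebuilds the function from these differences. The proof needs no induction on the number of variables, no measure valued kernels and neither of Schoenberg's theorems.
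\end{abstract}

\keywords{Independence tests; Lancaster interactions; Radial kernels; Bernstein functions of several variables; Finite differences}
\subjclass[2020]{42A82; 44A10; 26A48; 62H15}

\maketitle

\tableofcontents

\section{Introduction}

Many tests of independence integrate a kernel twice against a signed measure built from a probability and its marginals. Examples are the Hilbert--Schmidt Independence Criterion \cite{Gretton2005}, Distance Covariance \cite{Szekely2007} and Distance Multivariance \cite{Boettcher2019}. For a radial kernel on a product of $n$ copies of $\R^{d}$, the resulting quantity is
\begin{equation}\label{energy}
I_{\mu}(g):=\iint g(\|x_{1}-y_{1}\|^{2},\ldots,\|x_{n}-y_{n}\|^{2})\,d\mu(x)\,d\mu(y),
\end{equation}
where $g:[0,\infty)^{n}\to\R$. The measure $\mu$ may be the difference between a probability and the product of its marginals, or a Lancaster interaction \cite{Lancaster1969}.

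Guella \cite{Guella2024} described the continuous functions $g$ such that $(-1)^{k}I_{\mu}(g)\geq 0$, in every dimension $d$, whenever the marginals of $\mu$ on fewer than $k$ coordinates vanish. After a normalization on the boundary, they are the Bernstein functions of order $k$. They have a unique integral representation, and it is enough to test the inequality on product measures or on generalized Lancaster interactions. This is Theorem 6.8 of \cite{Guella2024}, the main result of that paper, and it extends the theorems of Schoenberg \cite{Schoenberg1938} on positive definite and conditionally negative definite radial kernels. We reprove it as Theorem \ref{main}. The printed condition on Lancaster interactions needs a sign, and an adjustment when $k=1$; Remark \ref{corrections} shows that both corrections are necessary.

The proof in \cite{Guella2024} starts from the two theorems of Schoenberg and makes three inductions on $n$: one for $k=n$, one for $k=0$ and one for the general case. It passes through measure valued kernels and the extension theorem for bimeasures. A separate argument, based on the multivariate Hausdorff--Bernstein--Widder theorem and on a series of inequalities for elementary symmetric polynomials, gives the representation. The theorem is quoted in \cite{Guella2024b, Guella2026}, and we know of no other proof of it.

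Of these tools we keep only the Hausdorff--Bernstein--Widder theorem, whose short classical proof is included. All values of $n$ and $k$ are treated at once, in three steps.
\begin{enumerate}
\item Evaluating \eqref{energy} on products of segments and regular simplices gives the sign of each mixed difference of $g$ that involves at least $k$ variables (Lemma \ref{cubes}).
\item Hence a difference taken once in each of $k$ variables is a Laplace transform, and a geometric sum shows how it depends on the step sizes (Lemma \ref{steps}).
\item A polynomial identity writes $g$ as a sum of $\binom{n}{k}$ such differences (Lemma \ref{identity}). The same identity produces the integrand of the representation and handles the Lancaster interactions.
\end{enumerate}

These steps have classical sources. The first is a multivariate form of the finite difference proof of Schoenberg's theorem in \cite{Kuelbs1973}, \cite[Chapter II]{Wells1975} and \cite[Theorem 7.13]{Wendland2005}, whose key idea is traced to Harzallah in \cite{Kuhn2018}. Obtaining a L\'evy measure from the measures that represent differences is standard on semigroups \cite[Chapter 4]{Berg1984}. The identity is the remainder formula of inclusion--exclusion, and for functions it is the tail of the anchored decomposition \cite{Kuo2010}. From \cite{Guella2024} we keep two ideas: the probability in Lemma \ref{lancaster} is, up to a sign convention, a closed form of the one in Theorem 3.7 there, and our use of Equation \eqref{exchange} is a difference version of an argument in Theorem 6.6 there. Our contribution is to combine these ideas so that the inductions and the remaining tools are no longer needed.

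Section \ref{Definitions} contains the classical material, Section \ref{Interactions} the algebra, and Section \ref{Bernstein} the proof of the characterization.

\section{Definitions}\label{Definitions}

The letters $F,G,L,S$ denote subsets of $\{1,\ldots,n\}$, and $\vec{1}:=(1,\ldots,1)$. For a vector $a$ we put $a^{F}:=\prod_{i\in F}a_{i}$, so that $p_{j}^{n}(a):=\sum_{|F|=j}a^{F}$ is the elementary symmetric polynomial of degree $j$. We write $r\odot t:=(r_{1}t_{1},\ldots,r_{n}t_{n})$ and $t_{F}:=\sum_{i\in F}t_{i}e_{i}$, and we regard $t_{F}$ as a point of $\R^{|F|}$ when it is the argument of a function of $|F|$ variables. The set of points of $[0,\infty)^{n}$ with at most $j$ positive coordinates is $\partial_{j}^{n}$.

\medskip
\begin{center}
Derivatives and differences
\end{center}

A function $f\in C^{\infty}((0,\infty)^{n})$ is completely monotone if $(-1)^{|\alpha|}\partial^{\alpha}f\geq 0$ for all multi-indices $\alpha$. As in \cite{Guella2024}, we call $g\in C^{\infty}((0,\infty)^{n})$ a \emph{Bernstein function of order $k$} if $(\prod_{i\in F}\partial_{i})g$ is completely monotone whenever $|F|=k$.

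On functions defined in $[0,\infty)^{n}$ we use the commuting operators
$$
T_{i}^{h}g(u):=g(u+he_{i}),\qquad \Delta_{i}^{h}:=T_{i}^{h}-\Id,\qquad \Delta_{F}^{t}:=\prod_{i\in F}\Delta_{i}^{t_{i}},
$$
where $h\geq 0$ and $t\in[0,\infty)^{n}$.

\begin{definition}
Let $0\leq k\leq n$. A function $g:[0,\infty)^{n}\to\R$ has \emph{property $(D_{k})$} if
$$
(-1)^{m-k}\Delta_{i_{1}}^{h_{1}}\cdots\Delta_{i_{m}}^{h_{m}}g\geq 0
$$
for all $m\geq k$, all $h_{1},\ldots,h_{m}\geq 0$ and all lists $i_{1},\ldots,i_{m}$ with at least $k$ distinct entries. For $k=0$ this includes $g\geq 0$.
\end{definition}

\begin{lemma}\label{derivatives}
Let $g$ be continuous in $[0,\infty)^{n}$ and smooth in $(0,\infty)^{n}$. Then $g$ is a Bernstein function of order $k$ if and only if it has property $(D_{k})$.
\end{lemma}

\begin{proof}
The first condition says that $(-1)^{m-k}\partial_{i_{1}}\cdots\partial_{i_{m}}g\geq 0$ for the same lists of indices. For $u\in(0,\infty)^{n}$,
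$$
\Delta_{i_{1}}^{h_{1}}\cdots\Delta_{i_{m}}^{h_{m}}g(u)=\int_{0}^{h_{1}}\!\!\cdots\int_{0}^{h_{m}}[\partial_{i_{1}}\cdots\partial_{i_{m}}g]\Big(u+\sum_{j=1}^{m}s_{j}e_{i_{j}}\Big)\,ds_{m}\cdots ds_{1}.
$$
This gives $(D_{k})$ in the open orthant, and continuity extends it to the boundary. For the converse, divide by $h_{1}\cdots h_{m}$ and let the steps tend to zero.
\end{proof}

\medskip
\begin{center}
Laplace transforms
\end{center}

For a finite nonnegative Borel measure $\nu$ on $[0,\infty)^{n}$, let $\Lap\nu(u):=\int e^{-r\cdot u}d\nu(r)$, $u\in[0,\infty)^{n}$. Throughout, $w=(w_{1},\ldots,w_{n})$ is the function of $r$ given by $w_{i}:=1-e^{-r_{i}}$. Thus
\begin{equation}\label{rules}
T_{i}^{h}\Lap\nu=\Lap(e^{-hr_{i}}\nu),\qquad \Delta_{i}^{1}\Lap\nu=-\Lap(w_{i}\nu).
\end{equation}

The next result is the Hausdorff--Bernstein--Widder theorem, see \cite[Section 4.2]{Bochner2005}. We recall its proof by the method of \cite{Hildebrandt1932, Hildebrandt1933}.

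\begin{theorem}\label{HBW}
A continuous function $f:[0,\infty)^{n}\to\R$ with property $(D_{0})$ equals $\Lap\nu$ for a finite nonnegative measure $\nu$. Moreover, $\Lap$ is injective on finite nonnegative measures.
\end{theorem}

\begin{proof}
On the span of the linearly independent functions $x^{t}=\prod_{i}x_{i}^{t_{i}}$ on $[0,1]^{n}$, with $t\in[0,\infty)^{n}$ rational, define a linear functional by $\ell(x^{t}):=f(t)$. An element $\varphi$ of the span is a polynomial in the variables $y_{i}=x_{i}^{1/q}$ for some $q\in\N$, and $(D_{0})$ gives $\ell(y^{\alpha}(\vec{1}-y)^{\beta})\geq 0$ for all multi-indices $\alpha,\beta$. If $\varphi\geq 0$, its Bernstein polynomials in $y$ are nonnegative combinations of such products. They converge to $\varphi$ inside a finite dimensional space, because their degree in each variable is at most that of $\varphi$. Hence $\ell(\varphi)\geq 0$.

By the theorems of Weierstrass and Riesz, there is a finite nonnegative measure $\lambda$ on $[0,1]^{n}$ with $f(t)=\int x^{t}d\lambda(x)$ for rational $t$. Taking $t=\vec{1}/q$ and $q\to\infty$ gives $\lambda((0,1]^{n})=f(0)=\lambda([0,1]^{n})$. So we may substitute $x_{i}=e^{-r_{i}}$, which gives $f=\Lap\nu$ at rational points and, by continuity, everywhere. Finally, the values of any $\Lap\nu$ at integer points are the moments of $\nu$ in the variables $x_{i}$, and these determine $\nu$ by the theorem of Weierstrass.
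\end{proof}

\section{Vanishing marginals and Lancaster interactions}\label{Interactions}

From now on $1\leq k\leq n$. A discrete measure is a finitely supported real measure. For a discrete measure $\mu$ on $(\R^{d})^{n}$, we write $\mu_{L}$ for its marginal on the coordinates in $L$; in particular $\mu_{\emptyset}$ is the total mass. Let $\mathcal{M}_{k}$ be the space of discrete measures on $(\R^{d})^{n}$ with $\mu_{L}=0$ for all $|L|<k$.

The following objects were introduced in \cite{Guella2024}. For discrete probabilities $P,Q$ on $(\R^{d})^{n}$, let
\begin{align*}
H_{k}^{n}(a)&:=a_{1}\cdots a_{n}+\sum_{j=0}^{k-1}(-1)^{k-j}\binom{n-j-1}{n-k}\sum_{|L|=j}a^{L},\\
\Lambda_{k}^{n}[P,Q]&:=P+\sum_{j=0}^{k-1}(-1)^{k-j}\binom{n-j-1}{n-k}\sum_{|L|=j}P_{L}\times Q_{L^{c}},
\end{align*}
and $E_{k}^{n}(s):=H_{k}^{n}(e^{-s_{1}},\ldots,e^{-s_{n}})$. The generalized Lancaster interaction of $P$ is $\Lambda_{k}^{n}[P]:=\Lambda_{k}^{n}[P,\bigtimes_{i=1}^{n}P_{i}]$, where the $P_{i}$ are the marginals of $P$ on single coordinates.

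For a nonempty set $F$, let $F^{+}:=\{j:\max F<j\leq n\}$.

\begin{lemma}\label{identity}
As polynomials in $a_{1},\ldots,a_{n}$,
$$
H_{k}^{n}(a)=\sum_{|S|\geq k}(a-\vec{1})^{S}=\sum_{|F|=k}(a-\vec{1})^{F}a^{F^{+}}.
$$
\end{lemma}

\begin{proof}
We have $a_{1}\cdots a_{n}=\sum_{S}(a-\vec{1})^{S}$. In the part of this sum with $|S|<k$, a monomial $a^{L}$ with $|L|=j<k$ has coefficient
$$
\sum_{m=0}^{k-1-j}(-1)^{m}\binom{n-j}{m}=(-1)^{k-1-j}\binom{n-j-1}{n-k},
$$
by Pascal's rule. This is the first equality. For the second, write $S=F\cup R$, where $F$ consists of the $k$ smallest elements of $S$, and sum over $R\subset F^{+}$.
\end{proof}

Two substitutions will be used in Section \ref{Bernstein}. With $a_{i}=e^{-r_{i}t_{i}}$ we get
\begin{equation}\label{Edecomposition}
(-1)^{k}E_{k}^{n}(r\odot t)=\sum_{|F|=k}e^{-r\cdot t_{F^{+}}}\prod_{i\in F}(1-e^{-r_{i}t_{i}}).
\end{equation}
With $a_{i}=T_{i}^{t_{i}}$, apply both sides to a function $g$ and evaluate at the origin. The monomial $a^{L}$ gives $g(t_{L})$, so
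\begin{equation}\label{gdecomposition}
g(t)=\sum_{|F|=k}[\Delta_{F}^{t}g](t_{F^{+}})\qquad\text{if $g$ vanishes on $\partial_{k-1}^{n}$.}
\end{equation}

\begin{lemma}\label{lancaster}
The measure $\Lambda_{k}^{n}[P,Q]$ always belongs to $\mathcal{M}_{k}$. If $\mu_{1},\ldots,\mu_{n}$ are nonzero discrete measures on $\R^{d}$ and at least $k$ of them have mass zero, then a positive multiple of $\bigtimes_{i=1}^{n}\mu_{i}$ has the form $\Lambda_{k}^{n}[P,Q]$. When $k\geq 2$, it has the form $\Lambda_{k}^{n}[P]$.
\end{lemma}

\begin{proof}
The linear map $a^{L}\mapsto P_{L}\times Q_{L^{c}}$ sends $H_{k}^{n}$ to $\Lambda_{k}^{n}[P,Q]$. The marginal of $P_{L}\times Q_{L^{c}}$ on a given $G$ depends only on $L\cap G$. Hence, to compute the marginal on $G$ of the image of a polynomial, we may first set $a_{i}=1$ for all $i\notin G$. If $|G|<k$, this turns $H_{k}^{n}$ into zero, by Lemma \ref{identity}.

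For the second claim, rescale so that each total variation measure $|\mu_{i}|$ is a probability, and put
$$
\mu:=\bigtimes_{i=1}^{n}\mu_{i},\qquad Q:=|\mu|=\bigtimes_{i=1}^{n}|\mu_{i}|,\qquad P:=Q+\mu\geq 0.
$$
If $|L|<k$, some factor of mass zero has its index outside $L$, so $\mu_{L}=0$. Thus $P$ is a probability, $P_{L}=Q_{L}$ and $P_{L}\times Q_{L^{c}}=Q$. As $H_{k}^{n}(\vec{1})=0$, we get $\Lambda_{k}^{n}[P,Q]=P-Q=\mu$. If $k\geq 2$, then $P_{i}=Q_{i}$ for all $i$, so $Q=\bigtimes_{i=1}^{n}P_{i}$.
\end{proof}

\section{Radial PDI functions and Bernstein functions of order $k$}\label{Bernstein}

\begin{definition}[\cite{Guella2024}]
A function $g:[0,\infty)^{n}\to\R$ is PDI$_{k,n}^{\infty}$, or positive definite independent of order $k$ on all Euclidean spaces, if $(-1)^{k}I_{\mu}(g)\geq 0$ for all $d\in\N$ and all $\mu\in\mathcal{M}_{k}$.
\end{definition}

\subsection{Mixed differences of order $k$}

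We first obtain the signs of the differences, and then a formula for them.

\begin{lemma}\label{cubes}
Suppose that $(-1)^{k}I_{\mu}(g)\geq 0$ for every $d\in\N$ and every product $\mu=\bigtimes_{i=1}^{n}\mu_{i}$ of discrete measures on $\R^{d}$, at least $k$ of which have mass zero. Then $g$ has property $(D_{k})$.
\end{lemma}

\begin{proof}
For a discrete measure $\lambda$ on a Euclidean space, let $\lambda^{\sharp}$ be the image of $\lambda\times\lambda$ under $(x,y)\mapsto\|x-y\|^{2}$. Then $I_{\mu}(g)=\int g\,d(\mu_{1}^{\sharp}\times\cdots\times\mu_{n}^{\sharp})$. Squared distances add in an orthogonal product of spaces, so $(\lambda_{1}\times\lambda_{2})^{\sharp}=\lambda_{1}^{\sharp}*\lambda_{2}^{\sharp}$. For $h\geq 0$ consider
$$
\alpha_{h}:=\frac{\delta_{0}-\delta_{\sqrt{h}}}{\sqrt{2}}\ \text{ on }\R,\qquad \beta_{h}:=\frac{1}{N}\sum_{l=1}^{N}\delta_{\sqrt{h/2}\,e_{l}}\ \text{ on }\R^{N},
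$$
which satisfy $\alpha_{h}^{\sharp}=\delta_{0}-\delta_{h}$ and $\beta_{h}^{\sharp}=\frac{1}{N}\delta_{0}+(1-\frac{1}{N})\delta_{h}$.

Fix $u\in[0,\infty)^{n}$, and indices $i_{j}$ and steps $h_{j}$ as in $(D_{k})$. Let $\mu_{i}$ be the product of $\beta_{u_{i}}$ and all the $\alpha_{h_{j}}$ with $i_{j}=i$. By adding zero coordinates, we place all the $\mu_{i}$ in the same $\R^{d}$. At least $k$ of them have mass zero, so
$$
0\leq(-1)^{k}I_{\mu}(g)=(-1)^{k}\Big[\prod_{i=1}^{n}\Big(\tfrac{1}{N}\Id+\big(1-\tfrac{1}{N}\big)T_{i}^{u_{i}}\Big)\prod_{j=1}^{m}\big(\Id-T_{i_{j}}^{h_{j}}\big)\,g\Big](0).
$$
As $N\to\infty$, the right side tends to $(-1)^{m-k}\Delta_{i_{1}}^{h_{1}}\cdots\Delta_{i_{m}}^{h_{m}}g(u)$.
\end{proof}

For $\rho,h\geq 0$ define the continuous function
$$
b(\rho,h):=\frac{1-e^{-\rho h}}{1-e^{-\rho}}\quad(\rho>0),\qquad b(0,h):=h.
$$
It increases with $h$, and $b(\rho,m)=\sum_{j=0}^{m-1}e^{-j\rho}\leq m$ for $m\in\N$. Together with $e^{\rho}\geq 1+\rho$, this gives
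\begin{equation}\label{bbounds}
0\leq b(\rho,h)\leq 1+h,\qquad \partial_{h}b(\rho,h)=c(\rho)e^{-\rho h},\qquad 0<c(\rho):=\frac{\rho}{1-e^{-\rho}}\leq 1+\rho,
\end{equation}
where $c(0):=1$.

\begin{lemma}\label{steps}
Let $g:[0,\infty)^{n}\to\R$ be continuous with property $(D_{k})$, and let $|F|=k$. Then $\Delta_{F}^{\vec{1}}g=\Lap\nu_{F}$ for a finite nonnegative measure $\nu_{F}$, and
\begin{equation}\label{differenceformula}
\Delta_{F}^{t}g(u)=\int_{[0,\infty)^{n}}e^{-r\cdot u}\prod_{i\in F}b(r_{i},t_{i})\,d\nu_{F}(r),\qquad t,u\in[0,\infty)^{n}.
\end{equation}
\end{lemma}

\begin{proof}
Each $\Delta_{F}^{t}g$ is continuous and has property $(D_{0})$, so it is a Laplace transform by Theorem \ref{HBW}. This defines $\nu_{F}$. Let $t=(m_{1}/q,\ldots,m_{n}/q)$ with $m_{i},q\in\N$, and write $\Delta_{F}^{\vec{1}/q}g=\Lap\lambda$. Since $\Delta_{i}^{m/q}=\sum_{j=0}^{m-1}T_{i}^{j/q}\Delta_{i}^{1/q}$, Equation \eqref{rules} gives
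$$
\Delta_{F}^{t}g=\Lap\Big(\prod_{i\in F}s_{m_{i}}(r_{i})\,\lambda\Big),\qquad s_{m}(\rho):=\sum_{j=0}^{m-1}e^{-j\rho/q}.
$$
The case $m_{1}=\cdots=m_{n}=q$ shows that $\nu_{F}=\prod_{i\in F}s_{q}(r_{i})\,\lambda$. Also $s_{m}(\rho)=b(\rho,m/q)s_{q}(\rho)$, including at $\rho=0$. This proves \eqref{differenceformula} for positive rational $t$. The general case follows from the continuity of $g$ and dominated convergence, using \eqref{bbounds}.
\end{proof}

\subsection{The characterization in all dimensions}

For $n>k$, the following is Theorem 6.8 of \cite{Guella2024}, with relation $(ii)$ corrected as explained in Remark \ref{corrections}. The proof also covers $n=k$, when the set $\Omega$ below is empty.

\begin{theorem}\label{main}
Let $n\geq k\geq 1$, let $\Omega:=[0,\infty)^{n}\setminus\partial_{k}^{n}$, and let $g:[0,\infty)^{n}\to\R$ be continuous and vanish on $\partial_{k-1}^{n}$. The following are equivalent.
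\begin{enumerate}
\item[$(i)$] $(-1)^{k}I_{\mu}(g)\geq 0$ for every $d\in\N$ and every product $\mu=\bigtimes_{i=1}^{n}\mu_{i}$ of discrete measures on $\R^{d}$, at least $k$ of which have mass zero.
\item[$(ii)$] $(-1)^{k}I_{\mu}(g)\geq 0$ for every $d\in\N$ and every $\mu=\Lambda_{k}^{n}[P]$, where $P$ is a discrete probability on $(\R^{d})^{n}$. When $k=1$, take instead all $\mu=\Lambda_{1}^{n}[P,Q]=P-Q$.
\item[$(iii)$] $g$ is PDI$_{k,n}^{\infty}$.
\item[$(iv)$] For all $t\in[0,\infty)^{n}$,
$$
g(t)=\sum_{|F|=k}\psi_{F}(t_{F})+\int_{\Omega}(-1)^{k}E_{k}^{n}(r\odot t)\frac{p_{k}^{n}(\vec{1}+r)}{p_{k}^{n}(r)}\,d\eta(r),
$$
where $\eta$ is a finite nonnegative measure on $\Omega$, and each $\psi_{F}:[0,\infty)^{k}\to\R$ is continuous, vanishes on $\partial_{k-1}^{k}$ and is a Bernstein function of order $k$ in $(0,\infty)^{k}$.
\item[$(v)$] $g$ is a Bernstein function of order $k$ in $(0,\infty)^{n}$.
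\end{enumerate}
The measure $\eta$ and the functions $\psi_{F}$ in $(iv)$ are unique.
\end{theorem}

\begin{proof}
Lemma \ref{lancaster} gives $(iii)\Rightarrow(ii)\Rightarrow(i)$, Lemma \ref{cubes} gives $(i)\Rightarrow(D_{k})$, and Lemma \ref{derivatives} gives $(v)\Rightarrow(D_{k})$. It remains to prove that $(D_{k})$ implies $(v)$ and $(iv)$, that $(iv)$ implies $(iii)$, and uniqueness.

\smallskip
\noindent\emph{$(D_{k})$ implies $(v)$.} Inserting \eqref{differenceformula} into \eqref{gdecomposition}, we obtain
\begin{equation}\label{master}
g(t)=\sum_{|F|=k}\int_{[0,\infty)^{n}}e^{-r\cdot t_{F^{+}}}\prod_{i\in F}b(r_{i},t_{i})\,d\nu_{F}(r).
\end{equation}
By \eqref{bbounds}, every derivative in $t$ of these integrands is bounded in $r$, locally uniformly for $t\in(0,\infty)^{n}$. The measures are finite, so $g$ is smooth in $(0,\infty)^{n}$, and Lemma \ref{derivatives} gives $(v)$.

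\smallskip
\noindent\emph{$(D_{k})$ implies $(iv)$.} We split the integrals in \eqref{master} into their parts over $\Omega$ and over $\partial_{k}^{n}$. For $|F|=|G|=k$ we have
\begin{equation}\label{exchange}
w^{G\setminus F}\nu_{F}=w^{F\setminus G}\nu_{G},
\end{equation}
because by \eqref{rules} both sides have Laplace transform $(-1)^{|G\setminus F|}\Delta_{F\cup G}^{\vec{1}}g$.

Multiplying \eqref{exchange} by $w^{F\cap G}$ and summing over $G$ gives $p_{k}^{n}(w)\nu_{F}=w^{F}\nu$, where $\nu:=\sum_{|G|=k}\nu_{G}$. On $\Omega$ we have $p_{k}^{n}(w)>0$, so there $\nu_{F}=w^{F}\sigma$ with $\sigma:=\nu/p_{k}^{n}(w)$. Since $w_{i}b(r_{i},t_{i})=1-e^{-r_{i}t_{i}}$, Equation \eqref{Edecomposition} shows that the part of \eqref{master} over $\Omega$ is
$$
\int_{\Omega}(-1)^{k}E_{k}^{n}(r\odot t)\,d\sigma(r).
$$
This is the integral in $(iv)$ for $\eta:=[p_{k}^{n}(r)/p_{k}^{n}(\vec{1}+r)]\sigma$. We have $\eta\leq\nu$, so that $\eta$ is finite, because $r_{i}/(1+r_{i})\leq w_{i}$ and therefore
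$$
\frac{p_{k}^{n}(r)}{p_{k}^{n}(\vec{1}+r)}\leq\sum_{|F|=k}\frac{r^{F}}{(\vec{1}+r)^{F}}\leq p_{k}^{n}(w).
$$

For $i\in F$ and $j\notin F$, Equation \eqref{exchange} with $G=(F\setminus\{i\})\cup\{j\}$ reads $w_{j}\nu_{F}=w_{i}\nu_{G}$. Hence $\nu_{F}(\{r:r_{i}=0<r_{j}\})=0$. A point of $\partial_{k}^{n}$ with a positive coordinate outside $F$ has a zero coordinate in $F$, so it lies in one of these null sets. Thus $r\cdot t_{F^{+}}=0$ for $\nu_{F}$-almost every $r\in\partial_{k}^{n}$, and the part of \eqref{master} over $\partial_{k}^{n}$ is the sum of the functions
$$
\psi_{F}(t_{F}):=\int_{\partial_{k}^{n}}\prod_{i\in F}b(r_{i},t_{i})\,d\nu_{F}(r).
$$
They vanish on $\partial_{k-1}^{k}$. By \eqref{bbounds} they are continuous, they are smooth in $(0,\infty)^{k}$, and
$$
\Big(\prod_{i\in F}\partial_{i}\Big)\psi_{F}(t_{F})=\int_{\partial_{k}^{n}}\prod_{i\in F}c(r_{i})e^{-r_{i}t_{i}}\,d\nu_{F}(r)
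$$
is completely monotone.

\smallskip
\noindent\emph{$(iv)$ implies $(iii)$.} Lemmas \ref{derivatives} and \ref{steps}, used in $k$ variables, write $\psi_{F}(t_{F})=\Delta_{F}^{t}\psi_{F}(0)$ as an integral of $\prod_{i\in F}b(r_{i},t_{i})$ against a nonnegative measure. Let $\mu\in\mathcal{M}_{k}$. The functional $I_{\mu}$ is a finite linear combination of point evaluations, so it suffices to show that $(-1)^{k}I_{\mu}$ is nonnegative on the functions
$$
t\mapsto(-1)^{k}E_{k}^{n}(r\odot t)\qquad\text{and}\qquad t\mapsto\prod_{i\in F}b(r_{i},t_{i}),
$$
and by continuity we may assume that all $r_{i}>0$. Each of these functions is a positive multiple of $(-1)^{k}e^{-s\cdot t}$, with $s=r$ or $s=r_{F}$, plus terms that depend on fewer than $k$ variables. Since $\mu\in\mathcal{M}_{k}$, the functional $I_{\mu}$ vanishes on those terms. Finally $I_{\mu}(e^{-s\cdot t})\geq 0$, because the Gaussian kernel $\exp(-\sum_{i}s_{i}\|x_{i}-y_{i}\|^{2})$ is positive definite.

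\smallskip
\noindent\emph{Uniqueness.} Take any representation as in $(iv)$, and let $\sigma:=[p_{k}^{n}(\vec{1}+r)/p_{k}^{n}(r)]\eta$. For $|S|=k+1$, the operator $\Delta_{S}^{\vec{1}}$ annihilates every function of at most $k$ variables, so
$$
-\Delta_{S}^{\vec{1}}g(u)=\int_{\Omega}e^{-r\cdot u}\,w^{S}\,d\sigma(r),\qquad u\in[0,\infty)^{n}.
$$
Thus $w^{S}\sigma$ is finite and, by Theorem \ref{HBW}, is determined by $g$. Since $\sum_{|S|=k+1}w^{S}>0$ on $\Omega$, the function $g$ determines $\sigma$, hence $\eta$, and hence $\sum_{|G|=k}\psi_{G}(t_{G})$. At a point $t=t_{F}$ this sum reduces to $\psi_{F}(t_{F})$.
\end{proof}

The growth estimate in Corollary 6.9 of \cite{Guella2024} can be read from the same formulas.

\begin{corollary}
If $g$ satisfies the hypotheses and the equivalent conditions of Theorem \ref{main}, then
$$
0\leq\max_{|F|=k}g(t_{F})\leq g(t)\leq\sum_{|F|=k}g(t_{F}),\qquad t\in[0,\infty)^{n}.
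$$
\end{corollary}

\begin{proof}
By \eqref{differenceformula}, the term of \eqref{gdecomposition} with index $F$ lies between $0$ and $\Delta_{F}^{t}g(0)=g(t_{F})$. It equals $g(t_{F})$ when $n\in F$, which can be arranged for any given $F$ by relabeling the variables.
\end{proof}

\begin{remark}
As shown in \cite{Guella2024}, every finite nonnegative measure $\eta$ on $\Omega$ occurs in $(iv)$. This was not needed above, but it also follows from \eqref{Edecomposition}. We have $1-e^{-\rho h}\leq\min(1,\rho h)\leq(1+h)\rho/(1+\rho)$. If $G$ indexes the $k$ largest coordinates of $r$, then
$$
\frac{r^{F}}{(\vec{1}+r)^{F}}\leq\frac{r^{G}}{(\vec{1}+r)^{G}}\leq\binom{n}{k}\frac{p_{k}^{n}(r)}{p_{k}^{n}(\vec{1}+r)},\qquad |F|=k.
$$
So the integrand in $(iv)$ lies between $0$ and $\binom{n}{k}p_{k}^{n}(\vec{1}+t)$, and the integral defines a continuous function that vanishes on $\partial_{k-1}^{n}$.
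\end{remark}

\begin{remark}\label{corrections}
In the arXiv version of \cite{Guella2024}, relation $(ii)$ is printed without the factor $(-1)^{k}$, and with $\Lambda_{k}^{n}[P]$ for all $k\geq 1$. Both points must be changed.

The function $g(t)=t_{1}\cdots t_{k}$ satisfies $(v)$, and $I_{\mu}(g)=(-2)^{k}$ for the product measure on $\R^{n}$ with $\mu_{i}=\delta_{0}-\delta_{1}$ for $i\leq k$ and $\mu_{i}=\delta_{0}$ for $i>k$. By Lemma \ref{lancaster}, the inequality without the sign therefore fails for odd $k\geq 3$.

For $k=1$, the measure $\mu=\Lambda_{1}^{n}[P]=P-\bigtimes_{i=1}^{n}P_{i}$ lies in $\mathcal{M}_{2}$. Hence $g(t)=-t_{1}$ has $I_{\mu}(g)=0$ for every $P$, although it does not satisfy $(v)$. The later paper \cite{Guella2024b} defines $\Lambda_{k}^{n}[P]$ for $k\geq 2$.
\end{remark}

\end{document}
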